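\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Ass}{Assumption}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A short proof of convergence along mean flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holding, Hutridurga and Rauch homogenized convection-diffusion equations with locally periodic coefficients and a mean drift of size $\eps^{-1}$ by building a theory of $\Sigma$-convergence along flows. We prove their theorem directly. The main step uses the Lax--Milgram lemma on the torus to split a test field into its effective part and two remainders, each of which is removed by an integration by parts. No multiple scale compactness theorem and no Gelfand representation is needed. The proof works in every dimension and does not use ergodicity.
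\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the limit $\eps\to0$ in the convection-diffusion equation
\begin{equation}\label{eq:CD}
\partial_t u^\eps+\frac1\eps\, b\Big(x,\frac x\eps\Big)\cdot\nabla u^\eps
-\nabla\cdot\Big(D\Big(x,\frac x\eps\Big)\nabla u^\eps\Big)=0
\qquad\text{in }(0,T)\times\R^d,
\end{equation}
where $b(x,y)$ and $D(x,y)$ are periodic in $y$ and $b$ is incompressible. The $y$-average $\bar b(x)$ of $b$ carries the solution along its flow $\Phi_\tau$ at speed $\eps^{-1}$, so the limit has to be taken in coordinates that move with this flow.

Without the factor $\eps^{-1}$ the problem is classical. It can be treated by asymptotic expansions \cite{BLP}, by the oscillating test functions of L.~Tartar \cite{MT}, or by the two-scale convergence of G.~Nguetseng \cite{Ng89} and G.~Allaire \cite{Al}. The last method was extended in \cite{CDG,Ng03} to the algebras with mean value of Zhikov and Krivenko \cite{ZK}.

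For purely periodic coefficients the mean flow is a translation. The corresponding moving frame was proposed by G.~Papanicolaou \cite{Pa} and justified in \cite{DP,MP}. P.-E.~Jabin and A.~Tzavaras \cite{JT} treated locally periodic fields with $\bar b=0$. T.~Blanc, M.~Bostan and F.~Boyer \cite{BBB} allowed $\bar b$ to depend on $x$, for coefficients that do not oscillate.

The case in which both difficulties are present is due to T.~Holding, H.~Hutridurga and J.~Rauch \cite[Theorem 11]{HHR}. Their result can be summarized as follows; the precise statement is Theorem \ref{thm:main} below.

\begin{Thm*}
Suppose that the Jacobian matrix of $\Phi_\tau$ is uniformly bounded, and that this matrix and the coefficients, followed along the flow, lie in an algebra with mean value as functions of $\tau$. Then $u^\eps$ weakly $\Sigma$-converges along $\Phi_\tau$ to the solution of
\[
\partial_t u_0=\nabla_X\cdot\big(\fD(X)\nabla_X u_0\big),
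\]
where $\fD$ is the orbit average of the periodic effective matrix, written in Lagrangian coordinates.
\end{Thm*}

The only earlier proof we know is that of \cite{HHR}. It represents the algebra on its Gelfand spectrum and proves a compactness theorem in a possibly nonseparable space over that spectrum. It then determines the structure of limits of gradients, uses ergodicity to show that $u_0$ does not depend on the fast time, and solves the resulting two-scale system.

We construct no multiple scale limit. The equation shows at once that the moments of the Lagrangian solution $u^\eps(t,\Phi_{t/\eps}(X))$ are bounded in $H^1(0,T)$, so the fast time is averaged by pairing a weakly convergent factor with a strongly convergent one. It remains to find the limit of $\nabla u^\eps$ against an oscillating test field $G$. For this we write, on the torus,
\begin{equation}\label{eq:idea}
G=G^\sharp+\big(\chi b+D\nabla_y\chi\big)+\sigma ,
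\end{equation}
where $G^\sharp$ is independent of $y$, the functions $\chi$ and $\sigma$ have mean zero, and $\nabla_y\cdot\sigma=0$. The middle term is removed by testing \eqref{eq:CD} with $\eps\chi$, and the last by integrating by parts.

Several ingredients are borrowed. The flow representation, the test functions transported by the flow and the use of a potential for $b-\bar b$ come from \cite{HHR}, and Lemma \ref{lem:space} is a variant of \cite[Lemma 4]{HHR}. Stream matrices are a standard tool; see \cite{FP}. The function $\chi$ solves an adjoint cell problem, as in Tartar's method, and \eqref{eq:idea} is modelled on the splitting into potential and solenoidal fields \cite{JKO}. The series in Lemma \ref{lem:profiles} is the contraction proof of the Lax--Milgram lemma \cite{LS}. Our contribution is to show that \eqref{eq:idea} and compactness in time can replace the theory of $\Sigma$-convergence. Everything we need from \cite{HHR} is proved here.

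\medskip
\noindent{\bf Outline of the paper:}
\begin{itemize}
\item Section \ref{sec:model} sets up the equation, the flow and the effective matrix.
\item Section \ref{sec:profiles} contains three elementary lemmas on oscillating functions.
\item Section \ref{sec:result} states and proves Theorem \ref{thm:main}. The main step is Proposition \ref{prop:flux}.
\item Section \ref{sec:discussion} matches our assumptions and formulas with those of \cite{HHR}, and Section \ref{sec:conclusion} concludes.
\end{itemize}

\section{The equation along the mean flow}\label{sec:model}

\subsection{Mathematical model}

\textsc{Notation:} Functions are real, $d\ge1$, $\T^d=\R^d/\Z^d$, $\cC=C(\T^d)$ and $Q_t=(0,t)\times\R^d$. A bar denotes the average over $y\in\T^d$, and $f_\eps(x)=f(x,x/\eps)$. Vectors and matrices belong to a function space when their entries do. Repeated indices are summed.

Let $u^{in}\in L^2(\R^d)$ and $b\in C^1(\R^d\times\T^d)$, and let $D\in L^\infty(\R^d;\cC)$ be symmetric, with
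\[
\nabla_x\cdot b=\nabla_y\cdot b=0,\qquad D\xi\cdot\xi\ge\lambda|\xi|^2\quad(\xi\in\R^d)
\]
for some $\lambda>0$. By solutions of \eqref{eq:CD} with datum $u^{in}$ we mean weakly continuous maps $u^\eps:[0,T]\to L^2(\R^d)$ such that
\begin{equation}\label{eq:energy}
\sup_{t}\|u^\eps(t)\|_{L^2(\R^d)}+\|\nabla u^\eps\|_{L^2(Q_T)}\le C
\end{equation}
uniformly in $\eps$, and
\begin{equation}\label{eq:weak}
\int_{\R^d}\!\big(u^\eps(t_0)\varphi(t_0)-u^{in}\varphi(0)\big)
=\iint_{Q_{t_0}}\!\Big(u^\eps\partial_t\varphi-\frac{\varphi}{\eps}\, b_\eps\cdot\nabla u^\eps-D_\eps\nabla u^\eps\cdot\nabla\varphi\Big)
\end{equation}
for all $t_0\in[0,T]$ and all compactly supported $\varphi\in C^1([0,T]\times\R^d)$.

We recall the theorem of J.-L.~Lions \cite[Theorem 10.9]{Br}. Let $a$ be a bounded bilinear form on $H^1(\R^d)$ with $a(w,w)\ge\mu\|\nabla w\|_{L^2}^2$, $\mu>0$. Then there is exactly one $u\in L^2(0,T;H^1)$ with $\partial_tu=-a(u,\cdot)$ in $L^2(0,T;H^{-1})$ and $u(0)=u^{in}$. It belongs to $C([0,T];L^2)$, and testing with $u$ gives $\|u(t)\|_{L^2}^2+2\mu\|\nabla u\|^2_{L^2(Q_t)}\le\|u^{in}\|_{L^2}^2$. Since $\nabla\cdot b_\eps=0$, this provides the solutions $u^\eps$ when $b$ is bounded. When $b$ is unbounded, our arguments apply to any family satisfying \eqref{eq:energy}--\eqref{eq:weak}.

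\subsection{Flow representation}

Let $\Phi_\tau$ be the flow of $\bar b$, assumed to exist for all $\tau\in\R$. It is $C^1$ and preserves volume. Put
\[
\wt f(\tau,X,y)=f(\Phi_\tau(X),y),\qquad
J(\tau,X)=\big(\nabla\Phi_\tau(X)\big)^{-1}.
\]
(Our $J$ is the matrix $\wt J$ of \cite{HHR}.) The following is assumed throughout.

\begin{Ass}\label{ass:J}
The operator norm of $J$ is bounded on $\R\times\R^d$ by a constant $\kappa$.
\end{Ass}

Since $J(\tau,X)^{-1}=J(-\tau,\Phi_\tau(X))$, also $|J^{-1}|\le\kappa$. For a function $G(\tau,X,y)$ we write
\[
G^\eps(t,x)=G\Big(\frac t\eps,\Phi_{-t/\eps}(x),\frac x\eps\Big),
\]
so that $(\wt f\,)^\eps=f_\eps$. If $G$ is $C^1$, the chain rule gives
\begin{equation}\label{eq:chain}
\nabla G^\eps=\big(J^\top\nabla_XG+\eps^{-1}\nabla_yG\big)^\eps,\qquad
\eps\,\partial_tG^\eps=\big(\partial_\tau G-\bar b(X)\cdot\nabla_XG\big)^\eps .
\end{equation}
The Lagrangian solution $v^\eps(t,X)=u^\eps(t,\Phi_{t/\eps}(X))$ satisfies
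\begin{equation}\label{eq:grad}
(\nabla u^\eps)(t,\Phi_{t/\eps}(X))=J(t/\eps,X)^\top\nabla v^\eps(t,X).
\end{equation}
Hence $v^\eps$ is bounded in $L^2(0,T;H^1(\R^d))$.

\subsection{The effective matrix}

Let $H=\{z\in H^1(\T^d):\bar z=0\}$, with inner product $\int_{\T^d}\nabla_y w\cdot\nabla_y z$. For fixed $x$ define $N:H\to L^2(\T^d)^d$ and $L:H\to H$ by
\[
Nz=z\,b+D\nabla_yz,\qquad (Lw,z)_H=\int_{\T^d}Nz\cdot\nabla_yw\dd y .
\]
Because $\nabla_y\cdot b=0$, we have $(Lw,w)_H\ge\lambda\|w\|_H^2$. By the Lax--Milgram lemma there is a unique $\omega_j(x,\cdot)\in H$ with
\begin{equation}\label{eq:cell}
\int_{\T^d}Nz\cdot(e_j+\nabla_y\omega_j)\dd y=0\qquad\text{for all }z\in H .
\end{equation}
This is the weak form of the cell problem
\[
b\cdot(e_j+\nabla_y\omega_j)-\nabla_y\cdot\big(D(e_j+\nabla_y\omega_j)\big)=\bar b_j\qquad\text{in }\T^d.
\]
The periodic effective matrix $B(x)$ is defined by
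\begin{equation}\label{eq:B}
Be_j=\int_{\T^d}\Big(D(e_j+\nabla_y\omega_j)+(\bar b-b)\,\omega_j\Big)\dd y .
\end{equation}

Let $\Gamma$ be the Green function of the torus, $\Delta\Gamma=\delta_0-1$. Its gradient is integrable and has mean zero. With $*$ denoting convolution in $y$, set
\[
S_{ik}=\partial_k\Gamma*b_i-\partial_i\Gamma*b_k,\qquad c_i=\partial_{x_k}S_{ik},\qquad A=D+S .
\]
The stream matrix $S$ is skew-symmetric and $C^1$, and
\begin{equation}\label{eq:S}
\partial_{y_k}S_{ik}=b_i-\bar b_i,\qquad \bar S=0,\qquad \bar c=0,\qquad |S|\le C\sup_y|b-\bar b| .
\end{equation}

\begin{Lem}\label{lem:B}
For almost every $x$ and all $\xi\in\R^d$,
\[
Be_j=\int_{\T^d}A(e_j+\nabla_y\omega_j)\dd y,\qquad
B\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |B|\le\lambda^{-1}\sup_y|A|^2 .
\]
\end{Lem}

\begin{proof}
The identity follows from \eqref{eq:B} and \eqref{eq:S} by an integration by parts. Put $\omega=\xi_j\omega_j$ and $F=\xi+\nabla_y\omega$. Taking $z=\omega$ in \eqref{eq:cell} gives $\int DF\cdot\nabla_y\omega=-\int\omega\, b\cdot\xi$. Hence
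\[
B\xi\cdot\xi=\int_{\T^d}DF\cdot F\dd y\ge\lambda\|F\|_{L^2}^2\ge\lambda|\xi|^2 .
\]
Together with $|B\xi|\le\sup_y|A|\,\|F\|_{L^2}$, this gives $\lambda\|F\|_{L^2}\le\sup_y|A|\,|\xi|$, and the upper bound follows.
\end{proof}

\section{Profiles along flows}\label{sec:profiles}

\subsection{Algebras with mean value}

An \emph{algebra with mean value} is a closed, translation invariant algebra $\cA$ of bounded uniformly continuous functions on $\R$, containing the constants, such that for each $f\in\cA$ the functions $f(\cdot/\eps)$ converge weak-$*$ in $L^\infty(\R)$ to a constant $M(f)$. In particular $M(f)=\lim_{\ell\to\infty}\frac1{2\ell}\int_{-\ell}^\ell f$.

For a Banach space $E$, let $\cA(E)$ be the uniform closure of the finite sums of maps $\tau\mapsto f(\tau)p$, with $f\in\cA$ and $p\in E$. For an open ball $K\subset\R^d$ we use the Bochner spaces of \emph{profiles}
\[
\cP^q(E)=L^q(K;\cA(E)),\qquad q=2,\infty .
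\]
Profiles are extended by zero to $X\notin K$. A profile is \emph{elementary} if it is a finite sum of terms $f(\tau)h(X)p(y)$ with $f,f'\in\cA$, $h\in C_c^\infty(K)$ and $p$ a trigonometric polynomial.

\begin{Lem}\label{lem:profiles}
\begin{enumerate}[(i)]
\item A bounded linear map $E_1\to E_2$ acts boundedly from $\cP^q(E_1)$ to $\cP^q(E_2)$. A bounded bilinear map $E_1\times E_2\to E_3$ acts boundedly from $\cP^\infty(E_1)\times\cP^q(E_2)$ to $\cP^q(E_3)$.
\item If trigonometric polynomials form a dense subspace of $E$, then elementary profiles form a dense subspace of $\cP^2(E)$.
\item If $\Lambda\in\cP^\infty(\cL(H))$ and $(\Lambda w,w)_H\ge\lambda\|w\|_H^2$, then $\Lambda^{-1}\in\cP^\infty(\cL(H))$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) These maps send finite sums to finite sums, since $\cA$ is an algebra. Pass to uniform limits.

(ii) Sums of terms $fhp$ with $f\in\cA$ are dense. For $\rho\in C_c^\infty(\R)$, both $f*\rho$ and $f*\rho'$ are uniform limits of combinations of translates of $f$, so they lie in $\cA$. Finally, $f*\rho\to f$ uniformly along a sequence of mollifiers.

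(iii) With $\gamma=\lambda/\|\Lambda\|^2$ we have $\|I-\gamma \Lambda\|^2\le1-\lambda^2/\|\Lambda\|^2<1$. Thus $\Lambda^{-1}=\gamma\sum_{n\ge0}(I-\gamma \Lambda)^n$ converges in the Banach algebra $\cP^\infty(\cL(H))$.
\end{proof}

\subsection{Oscillations in space}

Since the flow preserves volume,
\begin{equation}\label{eq:trace}
\|G^\eps(t)\|_{L^2(\R^d)}\le\|G\|_{\cP^2(\cC)}\qquad\text{for all }t\text{ and }\eps .
\end{equation}

\begin{Lem}\label{lem:space}
Let $G\in\cP^2(\cC)$ and $t_0\in[0,T]$. As $\eps\to0$:
\begin{enumerate}[(i)]
\item $\iint_{Q_{t_0}}(G-\bar G)^\eps\,w^\eps\to0$ for every family $w^\eps$ bounded in $L^2(0,T;H^1(\R^d))$;
\item $\limsup\|G^\eps\|_{L^2(Q_T)}\le\sqrt T\,\|G\|_{\cP^2(L^2(\T^d))}$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:trace} and density we may assume that $G$ is elementary. Then $G-\bar G=\nabla_y\cdot R$ with $R$ elementary, and \eqref{eq:chain} gives
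\begin{equation}\label{eq:div}
(G-\bar G)^\eps=\eps\,\nabla\cdot R^\eps-\eps\,(J_{ki}\,\partial_{X_k}R_i)^\eps .
\end{equation}
Both $R^\eps$ and $(J_{ki}\partial_{X_k}R_i)^\eps$ are uniformly bounded, and at time $t$ they vanish outside $\Phi_{t/\eps}(K)$, a set of measure $|K|$. So (i) follows by an integration by parts. For (ii), apply \eqref{eq:div} to the elementary profile $G^2$ and integrate in $x$. Uniformly in $t$,
\[
\int_{\R^d}|G^\eps(t,x)|^2\dd x=\int_K\int_{\T^d}|G(t/\eps,X,y)|^2\dd y\dd X+O(\eps).\qedhere
\]
\end{proof}

\subsection{Oscillations in time}

\begin{Lem}\label{lem:time}
Let $w^\eps\rightharpoonup w$ in $L^2(Q_T)$, and suppose that $\int w^\eps h\dd X\to\int wh\dd X$ strongly in $L^2(0,T)$ for every $h\in C_c^\infty(K)$. Then for $G\in\cP^2(\R)$ and $t_0\in[0,T]$,
\[
\iint_{Q_{t_0}}G(t/\eps,X)\,w^\eps\dd X\dd t\to\iint_{Q_{t_0}}M(G)\,w\dd X\dd t .
\]
\end{Lem}

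\begin{proof}
Both sides are bounded by $C\|G\|_{\cP^2(\R)}$, so we may take $G=f(\tau)h(X)$. Then $f(t/\eps)\to M(f)$ weak-$*$, while $\int w^\eps h\dd X$ converges strongly.
\end{proof}

\section{Homogenization result}\label{sec:result}

\subsection{Assumptions and statement}

Fix an algebra with mean value $\cA$.

\begin{Ass}\label{ass:A}
$\wt b\in C^1(\R^d\times\T^d;\cA)$, $\ \wt D\in L^\infty(\R^d;\cA(\cC))$ and $J\in L^\infty(\R^d;\cA)$.
\end{Ass}

\begin{Thm}\label{thm:main}
Under Assumptions \ref{ass:J} and \ref{ass:A}, the mean
\begin{equation}\label{eq:D}
\fD(X)=\lim_{\ell\to\infty}\frac1{2\ell}\int_{-\ell}^{\ell}J(\tau,X)\,B(\Phi_\tau(X))\,J(\tau,X)^\top\dd\tau
\end{equation}
exists for almost every $X$, is locally bounded, and satisfies $\fD\xi\cdot\xi\ge\lambda\kappa^{-2}|\xi|^2$. Every sequence $\eps\to0$ has a subsequence along which $v^\eps\rightharpoonup u_0$ in $L^2(0,T;H^1(\R^d))$, and along any such subsequence the following hold.
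\begin{enumerate}[(i)]
\item $u^\eps$ weakly $\Sigma$-converges along $\Phi_\tau$ to $u_0$. That is, for every $\Psi(t,\tau,X,y)$ in $L^2(Q_T;\cA(\cC))$,
\[
\iint_{Q_T}u^\eps\,\Psi\Big(t,\frac t\eps,\Phi_{-t/\eps}(x),\frac x\eps\Big)\dd x\dd t\to\iint_{Q_T}u_0\,M(\bar\Psi)\dd X\dd t .
\]
\item For every compactly supported $\phi\in C^1([0,T]\times\R^d)$ with $\phi(T)=0$,
\begin{equation}\label{eq:hom}
\iint_{Q_T}\big(-u_0\,\partial_t\phi+\fD\nabla u_0\cdot\nabla\phi\big)\dd X\dd t=\int_{\R^d}u^{in}\phi(0)\dd X .
\end{equation}
\end{enumerate}
If $b-\bar b$ is bounded, in particular if $b$ is, then $\fD$ is bounded, \eqref{eq:hom} has only one solution in $L^2(0,T;H^1(\R^d))$, and the whole family converges.
\end{Thm}

We first check that all coefficients are profiles on any ball $K$. A continuous map $\T^d\to\cA$ belongs to $\cA(\cC)$, by a partition of unity in $y$. Hence $\wt b$, $\wt D$ and $\wt{\nabla_xb}=(\nabla_X\wt b)J$ lie in $\cP^\infty(\cC)$. By Lemma \ref{lem:profiles}(i), so do $\wt A$ and $\wt c$, and $\wt N$, $\wt L$ are bounded operator-valued profiles. The coercivity of $\wt L$ holds for almost every $(\tau,X)$, hence by continuity for almost every $X$ and all $\tau$. Lemma \ref{lem:profiles} and \eqref{eq:cell} now give
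\begin{equation}\label{eq:coef}
\wt L^{-1}\in\cP^\infty(\cL(H)),\qquad \wt\omega_j\in\cP^\infty(H),\qquad J\wt BJ^\top\in\cP^\infty(\R^{d\times d}).
\end{equation}
Thus $\fD=M(J\wt BJ^\top)$ exists and is locally bounded. Its lower bound, and its global bound when $b-\bar b$ is bounded, follow from Lemma \ref{lem:B}, \eqref{eq:S} and $|J^{\pm1}|\le\kappa$.

\subsection{The singular term and compactness}

\begin{Lem}\label{lem:moments}
Let $\psi\in C_c^\infty(K)$ and $g=J^\top\nabla\psi$. For all $t_0\in[0,T]$,
\begin{equation}\label{eq:moments}
\int_{\R^d}\big(v^\eps(t_0)-u^{in}\big)\psi\dd X
=-\iint_{Q_{t_0}}\Big((\wt A^\top g)^\eps\cdot\nabla u^\eps+(\wt c\cdot g)^\eps\,u^\eps\Big)\dd x\dd t .
\end{equation}
In particular, the moments $t\mapsto\int v^\eps(t)\psi\dd X$ are bounded in $H^1(0,T)$.
\end{Lem}

\begin{proof}
Take $\varphi=\psi^\eps$ in \eqref{eq:weak}. Then $\nabla\varphi=g^\eps$, and $\eps\,\partial_t\varphi=-\bar b(x)\cdot\nabla\varphi$ because $\varphi(t,\Phi_{t/\eps}(X))=\psi(X)$. As $\nabla\cdot b_\eps=0$, the first two terms on the right of \eqref{eq:weak} add up to $\eps^{-1}\iint u^\eps(b_\eps-\bar b)\cdot\nabla\varphi$. By \eqref{eq:S},
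\[
\eps^{-1}u^\eps\,(b_\eps-\bar b)_i=\partial_k\big(u^\eps (S_\eps)_{ik}\big)-(S_\eps\nabla u^\eps)_i-u^\eps(c_\eps)_i .
\]
The first vector field on the right is locally square integrable, and it is divergence free since $S$ is skew-symmetric. It is therefore orthogonal to $\nabla\varphi$. Adding the diffusion term gives \eqref{eq:moments}. The last assertion follows from \eqref{eq:energy} and \eqref{eq:trace}.
\end{proof}

\subsection{The cell problem}

For a vector field $G\in\cP^2(\cC)$, define its \emph{effective part} $G^\sharp\in\cP^2(\R^d)$ by
\[
G^\sharp_j(\tau,X)=\int_{\T^d}G\cdot(e_j+\nabla_y\wt\omega_j)\dd y .
\]

\begin{Prop}\label{prop:flux}
Fix $t_0\in[0,T]$ and put $I_\eps(G)=\iint_{Q_{t_0}}G^\eps\cdot\nabla u^\eps$. Then $I_\eps(G-G^\sharp)\to0$ for every vector field $G\in\cP^2(\cC)$.
\end{Prop}

\begin{proof}
Since $(G^\sharp)^\sharp=G^\sharp$, we may assume that $G^\sharp=0$. Let $V\subset L^2(\T^d)^d$ be the closed subspace of divergence free fields of mean zero. By Fourier series, trigonometric polynomials are dense in $V$ and in $H$.

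\emph{Step 1: two kinds of negligible fields.} If $\sigma\in\cP^2(V)$ is elementary, an integration by parts and \eqref{eq:chain} give
\[
I_\eps(\sigma)=-\iint_{Q_{t_0}}u^\eps\,(J_{ki}\,\partial_{X_k}\sigma_i)^\eps .
\]
If $\chi\in\cP^2(H)$ is elementary, then \eqref{eq:weak} with $\varphi=\eps\chi^\eps$, together with \eqref{eq:energy} and \eqref{eq:chain}, gives
\[
I_\eps(\wt N\chi)=\iint_{Q_{t_0}}u^\eps\,\big(\partial_\tau\chi-\bar b(X)\cdot\nabla_X\chi\big)^\eps+O(\eps).
\]
In both formulas $u^\eps$ is paired with a profile of mean zero in $y$. By Lemma \ref{lem:space}(i), $I_\eps(\sigma)\to0$ and $I_\eps(\wt N\chi)\to0$.

\emph{Step 2: splitting $G$.} For each $(\tau,X)$ let $\chi\in H$ solve the adjoint cell problem
\[
(\wt Lw,\chi)_H=\int_{\T^d}G\cdot\nabla_yw\dd y\qquad\text{for all }w\in H .
\]
By \eqref{eq:coef} and Lemma \ref{lem:profiles}(i), $\chi\in\cP^2(H)$. By the definition of $L$, the field $\sigma=G-\wt N\chi$ is orthogonal to all $y$-gradients. Therefore, by \eqref{eq:cell},
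\[
\bar\sigma_j=\int_{\T^d}\sigma\cdot(e_j+\nabla_y\wt\omega_j)\dd y
=G_j^\sharp-\int_{\T^d}\wt N\chi\cdot(e_j+\nabla_y\wt\omega_j)\dd y=0 .
\]
So $\sigma$ equals its orthogonal projection on $V$, and $G=\wt N\chi+\sigma$ with $\sigma\in\cP^2(V)$.

\emph{Step 3: approximation.} Choose elementary profiles $\chi_n\to\chi$ in $\cP^2(H)$ and $\sigma_n\to\sigma$ in $\cP^2(V)$. The fields $G_n=\wt N\chi_n+\sigma_n$ lie in $\cP^2(\cC)$ and converge to $G$ in $\cP^2(L^2(\T^d))$. By Step 1, $I_\eps(G_n)\to0$ for each $n$. Lemma \ref{lem:space}(ii), applied to $G-G_n$, and \eqref{eq:energy} yield
\[
\limsup_{\eps\to0}|I_\eps(G)|\le C\,\|G-G_n\|_{\cP^2(L^2(\T^d))} .
\]
Let $n\to\infty$.
\end{proof}

\subsection{The homogenized problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $\fD$ were proved after \eqref{eq:coef}. Since $v^\eps$ is bounded in $L^2(0,T;H^1(\R^d))$, we may pass to a subsequence with $v^\eps\rightharpoonup u_0$. By Lemma \ref{lem:moments} and Rellich's theorem on $(0,T)$,
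\begin{equation}\label{eq:strong}
\int v^\eps h\dd X\to\int u_0h\dd X\quad\text{strongly in }L^2(0,T),\qquad h\in C_c^\infty(\R^d).
\end{equation}
Hence Lemma \ref{lem:time} applies to $v^\eps$. Replacing $h$ by $\partial_ih$, we see that it also applies to $\partial_iv^\eps$.

(i) Both sides are bounded by $C\|\Psi\|$, uniformly in $\eps$, because the flow preserves volume. By density we may take $\Psi=\mathbf 1_{(0,t_0)}(t)\,G$, with $G\in\cP^2(\cC)$ on some ball. Lemma \ref{lem:space}(i) replaces $G$ by $\bar G$. Now change variables to $X$ and apply Lemma \ref{lem:time}.

(ii) For a vector field $G\in\cP^2(\cC)$, Proposition \ref{prop:flux}, \eqref{eq:grad} and Lemma \ref{lem:time} give
\begin{equation}\label{eq:limit}
\begin{aligned}
\lim_{\eps\to0} I_\eps(G)&=\lim_{\eps\to0}\iint_{Q_{t_0}}(JG^\sharp)(t/\eps,X)\cdot\nabla v^\eps\dd X\dd t\\
&=\iint_{Q_{t_0}}M(JG^\sharp)\cdot\nabla u_0\dd X\dd t .
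\end{aligned}
\end{equation}
Take $G=\wt A^\top g$, with $g=J^\top\nabla\psi$ as in Lemma \ref{lem:moments}. By Lemma \ref{lem:B}, $G^\sharp=\wt B^\top g$, so $M(JG^\sharp)=\fD^\top\nabla\psi$. The last term of \eqref{eq:moments} tends to zero by Lemma \ref{lem:space}(i), since $\bar c=0$. Thus for almost every $t_0$,
\[
\int_{\R^d}\big(u_0(t_0)-u^{in}\big)\psi\dd X=-\iint_{Q_{t_0}}\fD\nabla u_0\cdot\nabla\psi\dd X\dd t .
\]
Multiply by $-\eta'(t_0)$, where $\eta\in C^1([0,T])$ and $\eta(T)=0$, and integrate. This gives \eqref{eq:hom} for $\phi=\eta(t)\psi(X)$, and the general case follows by linearity and density.

Finally, if $\fD$ is bounded, \eqref{eq:hom} says that $\partial_tu_0=\nabla\cdot(\fD\nabla u_0)$ in $L^2(0,T;H^{-1})$ and $u_0(0)=u^{in}$. By Lions' theorem $u_0$ is unique, so the whole family converges.
\end{proof}

\section{Discussion of the assumptions and formulas}\label{sec:discussion}

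\subsection{Assumptions}

Theorem 11 of \cite{HHR} is stated for $d=3$ and an ergodic algebra $\cA$, under Assumptions 3--6 of that paper. These contain our Assumptions \ref{ass:J} and \ref{ass:A}, the space $\cA(\cC)$ being written there as $\cA\odot C(\T^3)$. We have not used the dimension, the ergodicity, or the separate hypothesis on $\nabla_x\times(\bar b-b)$.

The existence result and energy estimate in \cite[Section 4.1]{HHR} take $b$ bounded, and in that case Theorem \ref{thm:main} gives uniqueness and convergence of the whole family. It gives the same for an unbounded mean field, such as a rotation, provided that $b-\bar b$ is bounded. Otherwise it identifies the equation satisfied by every limit, and we do not claim uniqueness.

\subsection{Formulas}

In \cite{HHR} the $(i,j)$ entry of the periodic effective matrix is written as
\begin{multline*}
\int_{\T^d}\Big(D(e_j+\nabla_y\omega_j)\cdot(e_i+\nabla_y\omega_i)+(b\cdot\nabla_y\omega_i)\,\omega_j\\
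+D\nabla_y\omega_j\cdot e_i-D\nabla_y\omega_i\cdot e_j\Big)\dd y .
\end{multline*}
Subtracting $B_{ij}$, as given by \eqref{eq:B}, leaves $\int N\omega_j\cdot(e_i+\nabla_y\omega_i)\dd y$, which vanishes by \eqref{eq:cell}. So the two matrices agree.

Means are written in \cite{HHR} as integrals $\int\widehat f\dd\beta$ of Gelfand transforms over the spectrum of $\cA$. The measure $\beta$ is defined by $\int\widehat f\dd\beta=M(f)$, and $f\mapsto\widehat f$ is linear and multiplicative. Hence \eqref{eq:D} is the effective diffusion of \cite{HHR}, and Theorem \ref{thm:main}(i) is their weak $\Sigma$-convergence along $\Phi_\tau$, with a limit that depends on $(t,X)$ only.

\begin{Rem}
The first order corrector is also recovered. With $\xi=J^\top\nabla u_0$, the last integrand in \eqref{eq:limit} equals $M\big(\int_{\T^d}G\cdot(\xi+\xi_j\nabla_y\wt\omega_j)\dd y\big)$. Thus the $\Sigma$-limit of $\nabla u^\eps$ is $J^\top\nabla u_0+\nabla_yu_1$ with $u_1=\wt\omega\cdot J^\top\nabla u_0$, as in \cite[Proposition 12]{HHR}.
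\end{Rem}

\begin{Rem}
The convergence $v^\eps\to u_0$ is strong in $L^2((0,T)\times K)$ for every ball $K$. Indeed, let $\rho_\delta$ be a mollifier in $X$. Replacing $v^\eps$ and $u_0$ by $\rho_\delta*v^\eps$ and $\rho_\delta*u_0$ costs $O(\delta)$ in $L^2(Q_T)$, by the gradient bound. For fixed $\delta$ and each $X$, \eqref{eq:strong} gives $\rho_\delta*v^\eps(\cdot,X)\to\rho_\delta*u_0(\cdot,X)$ in $L^2(0,T)$, with a bound independent of $X$. Dominated convergence in $X$ finishes the argument.
\end{Rem}

\section{Conclusion}\label{sec:conclusion}

The two fast variables can be handled separately. The oscillations in space are removed by the splitting \eqref{eq:idea}, in which $\tau$ and $X$ are parameters. The oscillations in time are then averaged using only the compactness of the moments of $v^\eps$. The rough functions $\chi$ and $\sigma$ are never differentiated in $X$ or evaluated at $y=x/\eps$, which is why $D$ need only be measurable in $x$.

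The proof gives no rate of convergence. It also keeps the bound on the Jacobian matrix and the existence of mean values along orbits. The counterexamples in \cite[Section 5]{HHR} show that neither can simply be dropped.

\end{document}
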